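\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\e}{\varepsilon}
\newcommand{\kb}[1]{\langle #1\rangle}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}

\title{On twist number and the zeros of Jones polynomials on the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if a link has a diagram with twist number $k$, and all zeros of its Jones polynomial lie on the unit circle, then the span of the polynomial is $O(k^39^k)$. Once the span exceeds this bound, a proportion at least $1/(40k3^k)$ of the zeros lies off the circle. We construct knots for which this proportion is exponentially small in $k$, so the estimate is optimal up to the base of the exponential. We also give hyperbolic links of bounded volume with cyclotomic Jones polynomials of unbounded span, so twist number cannot be replaced by volume.
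\end{abstract}
\maketitle

\section{Introduction}

In \cite{CK06}, Champanerkar and Kofman studied Jones polynomials with Mahler measure one, which they called \emph{cyclotomic}. They proved that links with cyclotomic Jones polynomials of unbounded span must have unbounded twist number. Their proof passes to a limit using the Boyd--Lawton theorem, and gives no bound on the span. Mroczkowski \cite{Mro} has since found infinitely many prime knots with cyclotomic Jones polynomials, but we know of no quantitative version of the theorem. Here we prove one under a weaker hypothesis, and examine how far it can be extended.

The \emph{twist number} $\tau(L)$ of a diagram $L$ counts its twist regions, that is, its maximal chains of bigons together with the crossings that meet no bigon. We assume that every component of a diagram passes through a crossing. This rules out crossingless unlinks, and can be arranged by adding curls. The Jones polynomial $V_L(t)$ has $\spn V_L$ nonzero zeros, counted with multiplicity. Let $Z(L)$ be the number of these that are \emph{not} on the unit circle, and let $M$ denote Mahler measure.

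\begin{thm}\label{main}
If $\tau(L)\le k$ and $\spn V_L\ge 24000\,k^3\,9^k$, then
\[
Z(L)\ \ge\ \frac{\spn V_L}{40\,k\,3^k}
\qquad\text{and}\qquad
M(V_L)\ >\ 1+\frac{1}{302\,k\,36^k}.
\]
In particular, if $V_L$ is cyclotomic, or merely has all of its zeros on the unit circle, then $\spn V_L<24000\,\tau(L)^3\,9^{\tau(L)}$.
\end{thm}

This contains Theorem 1.1 of \cite{CK06}. Under twisting, all but boundedly many zeros stay within any given distance of the unit circle \cite[Theorem 2.5]{CK05}. The first inequality shows that a definite proportion of them nevertheless miss the circle. A qualitative form of the second inequality already follows from \cite{CK06} together with the known gap for Mahler measures of polynomials with boundedly many terms (see \cite{DS}).

Combining Theorem \ref{main} with Lackenby's volume estimate gives a rate in Corollary 1.2 of \cite{CK06}. Let $v_3$ and $v_8$ be the volumes of the regular ideal tetrahedron and octahedron.

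\begin{cor}\label{alt}
If $L$ is a hyperbolic alternating link with crossing number $c(L)$ and $Z(L)=0$, then
$\Vol(S^3\setminus L)>\frac{v_3}{2}\,\bigl(\log_{20}c(L)-6\bigr)$.
\end{cor}

The exponential in the first inequality of Theorem \ref{main} is necessary, even for knots.

\begin{thm}\label{sharp}
There is a constant $\gamma>1$ such that, for every sufficiently large $k$, there are knot diagrams $K$ with $\tau(K)\le k$ and $\spn V_K$ arbitrarily large that satisfy
\[
Z(K)\ \le\ \gamma^{-k}\,\spn V_K .
\]
\end{thm}

Thus, for large $k$,
\[
\gamma^k\ \le\ \sup_{\tau(L)\le k}\ \frac{\spn V_L}{Z(L)+1}\ \le\ 24000\,k^3\,9^k .
\]

One might hope to replace twist number by hyperbolic volume, or to allow twisting on more than two strands as in \cite{CK05}. Both extensions are false, even in the qualitative setting of \cite{CK06}.

\begin{thm}\label{vol}
For $j\ge1$, let $L_j$ be the closure of the $3$--braid $(\sigma_1\sigma_2)^{-6j}\sigma_1^{6j+1}\sigma_2^{-2}$. Up to sign and a power of $t^{1/2}$,
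\[
V_{L_j}(t)=(1+t^2)\,\frac{1+t^{6j+1}}{1+t},
\]
which is cyclotomic of span $6j+2$. For all large $j$, the link $L_j$ is hyperbolic and $\Vol(S^3\setminus L_j)<4v_8$.
\end{thm}

The knots of Theorem \ref{sharp} do not have cyclotomic Jones polynomials, and we have not determined the largest span of a cyclotomic Jones polynomial at twist number $k$. Theorem \ref{main} bounds it exponentially, while the examples we know, such as connected sums of figure--eight knots, give only a linear lower bound.

Our main tool is the twist--bracket polynomial of \cite{CK06}. It was observed there that this polynomial reduces to a monomial when $t$ is a primitive cube root of unity. We deduce that $V_L$ has no zeros on an arc whose length depends only on $\tau(L)$, and then apply the Erd\H{o}s--Tur\'an inequality. For Theorem \ref{sharp} we use twist sites of very different lengths, whose variables behave like independent random points of the circle.

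\section{The twist--bracket polynomial on the unit circle}

We write $\doteq$ for equality up to a factor $\pm A^j$, so that $V_L(t)\doteq\kb{L}$ with $t=A^{-4}$. Let
\[
q=-t,\qquad \delta=-A^2-A^{-2}\doteq 1-q,\qquad Q=\delta^2=2-q-q^{-1}.
\]
On the unit circle, $Q$ is real and $0\le Q\le4$. We identify tangles with their images in the Temperley--Lieb algebras $TL_n$ over $\mathbb{Q}(A)$, where $\sigma_i=A+A^{-1}e_i$. The algebra $TL_2$ is spanned by the orthogonal idempotents $p_1=e_1/\delta$ and $p_0=1-p_1$, and $\sigma_1=A(p_0+q\,p_1)$. Hence
\begin{equation}\label{twist}
\sigma_1^n=A^n(p_0+q^np_1)=A^n\Big(1+\frac{q^n-1}{\delta}\,e_1\Big).
\end{equation}

Suppose $L$ has $k$ twist regions, given by the braids $\sigma_1^{n_1},\dots,\sigma_1^{n_k}$. For $\s\in\{0,1\}^k$, replace the $i$--th braid by $1$ if $s_i=0$ and by $e_1$ if $s_i=1$. Let $\ell(\s)$ be the number of resulting circles, and let $|\s|=\sum s_i$. Applying \eqref{twist} in every region gives the twist--bracket expansion \cite[Proposition 2.1]{CK06}:
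\begin{equation}\label{expansion}
\kb{L}\doteq\sum_{\s\in\{0,1\}^k}\delta^{\ell(\s)-|\s|-1}\prod_{i=1}^k(q^{n_i}-1)^{s_i}.
\end{equation}

Let $\|f\|$ be the sum of the absolute values of the coefficients of $f$. Bounds like (ii) below appear in \cite{SSW,CK06}, and (iii) is a quantitative form of \cite[Lemma 2.4]{CK06}.

\begin{prop}\label{arc}
Let $k=\tau(L)$ and $\e=1/(k\,3^{k+1})$. There is a Laurent polynomial $G\in\Z[q^{\pm1}]$ such that:
\begin{enumerate}
\item[(i)] $G(q)\doteq(1-q)^a\,V_L(-q)$ for some $a\ge0$;
\item[(ii)] $\|G\|\le12^k$;
\item[(iii)] $|G(e^{i\theta})|>1/2$ whenever $\pi/3\le\theta\le\pi/3+\e$.
\end{enumerate}
\end{prop}

\begin{proof}
Changing one coordinate of $\s$ changes $\ell(\s)$ by $\pm1$. Therefore $\ell(\s)=\ell(\mathbf 0)+|\s|-2\rho(\s)$, where $\rho(\s)$ is an integer with $0\le\rho(\s)\le|\s|$. Define
\[
G=\sum_{\s}Q^{\,k-\rho(\s)}\prod_{i=1}^k(q^{n_i}-1)^{s_i}.
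\]
By \eqref{expansion}, $G\doteq\delta^{2k+1-\ell(\mathbf 0)}\kb{L}$. Each circle of the state $\mathbf 0$ contains one of the $2k$ arcs in the twist regions. So $\ell(\mathbf 0)\le2k$, which proves (i). Since $\|Q\|=4$, we have $\|G\|\le4^k\sum_{\s}2^{|\s|}=12^k$, which is (ii).

On the arc in (iii) we have $1\le Q\le1+2\e$, and so $0\le1-Q^{-\rho(\s)}\le2\e|\s|$. Moreover, $\sum_{\s}\prod_i(q^{n_i}-1)^{s_i}=q^{n_1+\dots+n_k}$. Thus
\[
\bigl|Q^{-k}G-q^{n_1+\dots+n_k}\bigr|\ \le\ 2\e\sum_{\s}|\s|\,2^{|\s|}\ =\ 4\e k\,3^{k-1}\ =\ \frac49 .
\]
It follows that $|G|\ge5/9$ on the arc.
\end{proof}

We next describe the tangles used for Theorem \ref{sharp}. Like Kanenobu's knots \cite{Kan}, they are built from pairs of opposite twists.

\begin{defn}
A two--strand tangle $T$ has \emph{multiplier} $z\in\mathbb{Q}(q)$ if $T\doteq p_1+z\,p_0$.
\end{defn}

Stacking tangles multiplies their multipliers. The mirror image $T^*$ has multiplier $z(q^{-1})$, and by \eqref{twist} the braid $\sigma_1^n$ has multiplier $q^{-n}$.

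For a four--strand tangle $X$, let $E(X)$ be the two--strand tangle obtained by joining the two middle endpoints at the top by a cap, and the two middle endpoints at the bottom by a cup. This defines a linear map $E\colon TL_4\to TL_2$, with
\begin{equation}\label{E}
\begin{gathered}
E(1)=\delta,\qquad E(e_1)=E(e_3)=1,\qquad E(e_1e_3)=e_1,\\
E(\sigma_2X)=-A^{-3}E(X),\qquad E(e_1e_2X)=E(X).
\end{gathered}
\end{equation}
We regard a two--strand tangle $T$ as a four--strand tangle by placing it on the first two strands. For $m,n\in\Z$, define
\[
R_m=E(\sigma_1^m\sigma_3^{-m}),\qquad
F_{m,n}(T)=E(T\,\sigma_1^{1-n}\,\sigma_2\,\sigma_1^{m+1}\,\sigma_3^{-m}).
\]
The tangle $R_m$ has two twist sites, and $F_{m,n}(T)$ has four more than $T$. Let
\begin{equation}\label{d}
\begin{gathered}
d(x)=1+\frac{x+x^{-1}-2}{Q}=\frac{(x-q)(x-q^{-1})}{xQ},\\
\phi_{x,y}(z)=d(x)+\bigl(x-d(x)\bigr)\,y\,z .
\end{gathered}
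\end{equation}

\begin{prop}\label{tangles}
We have $R_m=\delta\,\bigl(p_1+d(q^m)\,p_0\bigr)$. If $T$ has multiplier $z$, then $F_{m,n}(T)$ has multiplier $\phi_{q^m,q^n}(z)$.
\end{prop}

\begin{proof}
Write $x=q^m$, $d=d(x)$ and $B=\sigma_1^m\sigma_3^{-m}$. By \eqref{twist},
\[
B=\Big(1+\frac{x-1}{\delta}\,e_1\Big)\Big(1+\frac{x^{-1}-1}{\delta}\,e_3\Big),
\qquad
e_1B=x\,e_1\Big(1+\frac{x^{-1}-1}{\delta}\,e_3\Big).
\]
So \eqref{E} gives
\[
E(B)=\delta+\frac{x+x^{-1}-2}{\delta}\,p_0=\delta\,(p_1+d\,p_0),
\qquad
E(e_1B)=p_1+x\,p_0 .
\]
This proves the first claim. Since $-A^{-2}\delta=1-q$ and $-A^{-4}=q$,
\[
E(\sigma_2\sigma_1B)=-A^{-2}E(B)-A^{-4}E(e_1B)=p_1+\bigl(d+q(x-d)\bigr)p_0 .
\]
Since $e_1\sigma_2\sigma_1=e_1e_2$,
\[
\delta^{-1}E(e_1\sigma_2\sigma_1B)=\delta^{-1}E(B)=p_1+d\,p_0 .
\]
Finally, $T\sigma_1^{1-n}\doteq z'+(1-z')\,e_1/\delta$ with $z'=q^{n-1}z$. Combining the last two equations with weights $z'$ and $1-z'$, we get
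$F_{m,n}(T)\doteq p_1+\bigl(d+q(x-d)z'\bigr)p_0$.
\end{proof}

\section{Equidistribution preliminaries}

All measures and integrals on the circle $S^1$ and its powers are taken with respect to Haar probability measure.

Let $f=a_nq^n+\dots+a_0\in\Z[q]$, with $a_0a_n\ne0$ and zeros $\alpha_1,\dots,\alpha_n$. Then $M(f)=|a_n|\prod\max(1,|\alpha_i|)=|a_0|\prod\max(1,|\alpha_i|^{-1})$, so
\begin{equation}\label{jensen}
2\log M(f)\ \ge\ \sum_{i=1}^n\bigl|\log|\alpha_i|\bigr| .
\end{equation}
We use the Erd\H{o}s--Tur\'an inequality \cite{ET} with the constant obtained by Soundararajan. The following is \cite[Theorem 2]{Sou} applied to $f/a_n$, using $|a_0a_n|\ge1$.

\begin{lemma}[Erd\H{o}s--Tur\'an, Soundararajan]\label{ETlemma}
Let $J\subset S^1$ be an arc of angle $\e$. The number of $i$ with $\alpha_i/|\alpha_i|\in J$ differs from $\e n/2\pi$ by at most $\frac8\pi\sqrt{n\log\|f\|}$.
\end{lemma}

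The substitution in the next lemma is the one used in the Boyd--Lawton theorem \cite{Law}.

\begin{lemma}\label{weyl}
Let $\Omega\subset(S^1)^{s+1}$ be open, with measure greater than $\mu$. For all large $m$, the open set
$\{q\in S^1:(q,q^m,\dots,q^{m^s})\in\Omega\}$ has measure greater than $\mu$.
\end{lemma}

\begin{proof}
A nonzero integer polynomial in $m$ has finitely many roots. So each nontrivial character of $(S^1)^{s+1}$ integrates to zero along the curve $q\mapsto(q,q^m,\dots,q^{m^s})$ when $m$ is large. The measures carried by these curves therefore converge weakly to Haar measure. The claim follows because $\Omega$ is open.
\end{proof}

The last lemma provides a multiplier that is large on average, uniformly in $q$. For an integer $r\ge1$, let
\begin{equation}\label{w}
w(q;x_1,x_2,x_3,x_4)=\phi_{x_3,x_4}(u^r),\qquad\text{where } u=\phi_{x_1,x_2}(1).
\end{equation}

\begin{lemma}\label{moment}
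There exist $r\ge1$ and $0<\eta\le1/4$ such that, for every $q\in S^1\setminus\{1\}$,
\[
\int_{(S^1)^4}|w|^{-\eta}\ \le\ \lambda:=0.995 .
\]
\end{lemma}

\begin{proof}
Note that $d(x)$ is real for $x\in S^1$, so $|x-d(x)|\ge|\operatorname{Im}x|$.

We first show that $|u|^2\ge1.09$ on a set of $(x_1,x_2)$ of measure at least $0.01$. The value $d(e^{i\theta})$ is an affine function of $\cos\theta$, with slope $2/Q\ge1/2$. So $|d|<1/5$ only for $\cos\theta$ in an interval of length at most $4/5$. The remaining values of $\cos\theta$ in $[-1/2,1/2]$ have total length at least $1/5$. Hence
\[
|d(x_1)|\ge\tfrac15\qquad\text{and}\qquad|x_1-d(x_1)|\ge\tfrac{\sqrt3}2
\]
on a set of $x_1$ of measure at least $1/(5\pi)$. For each such $x_1$, the angle between $d(x_1)$ and $(x_1-d(x_1))x_2$ is at most $\pi/6$ on a set of $x_2$ of measure $1/6$. There we have
\[
|u|^2\ \ge\ \tfrac1{25}+\tfrac34+2\cdot\tfrac15\cdot\tfrac{\sqrt3}2\cdot\tfrac{\sqrt3}2\ =\ 1.09 .
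\]
Since $1/(30\pi)>0.01$, the claim follows.

Now let $\kappa=\int_{S^1}\bigl(2/|1-y|\bigr)^{2\eta}\,dy$. By dominated convergence, $\kappa\to1$ as $\eta\to0$. As $2/|1-y|\ge1$, we also have $\int(2/|1-y|)^{\eta}\,dy\le\kappa$. We use three estimates:
\begin{gather*}
\int|a+by|^{-\eta}\,dy\le\kappa\,\max(|a|,|b|)^{-\eta}\qquad(a,b\in\mathbb{C}),\\
\int|d(x)|^{-\eta}\,dx\le\kappa,\qquad\int|x-d(x)|^{-\eta}\,dx\le\kappa .
\end{gather*}
The first follows by rotation from $|1-cy|\ge|1-y|/2$, valid for $0\le c\le1$. The second follows from the Cauchy--Schwarz inequality, since $|d(x)|\ge|x-q|\,|x-q^{-1}|/4$ by \eqref{d}. The third follows from $|\operatorname{Im}x|=|1-x^2|/2$.

For fixed $u$, integrating over $x_4$ and then over $x_3$ gives
\[
\iint|\phi_{x_3,x_4}(u^r)|^{-\eta}\ \le\ \kappa^2\min\bigl(1,|u|^{-r\eta}\bigr).
\]
Integrating over $x_1$ and $x_2$, we obtain
\[
\int|w|^{-\eta}\ \le\ \kappa^2\bigl(0.99+0.01\cdot1.09^{-r\eta/2}\bigr).
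\]
Choose $\eta$ so that $\kappa^2\le1.004$, and then $r$ so that $1.09^{-r\eta/2}\le0.1$. Neither choice depends on $q$, and $1.004\cdot0.991<0.995$.
\end{proof}

\section{Zeros of Jones polynomials}

\begin{proof}[Proof of Theorem \ref{main}]
Increasing $k$ strengthens the hypothesis and weakens the conclusions, so we may take $k=\tau(L)$. Let $G$ and $\e$ be as in Proposition \ref{arc}, and let $J$ be the arc in part (iii). Multiply $G$ by a power of $q$ so that it is a polynomial with nonzero constant term, and let $n$ be its degree. By part (i), $n\ge\spn V_L$, $M(G)=M(V_L)$, and $G$ has exactly $Z(L)$ zeros off the unit circle.

By part (ii), $\log\|G\|\le5k/2$. Since $n\ge23040\,k^39^k=2560\,k/\e^2$,
\[
\frac8\pi\sqrt{n\log\|G\|}\ \le\ \frac{\e n}{4\pi}.
\]
By Lemma \ref{ETlemma}, at least $\e n/4\pi$ zeros $\alpha$ of $G$ satisfy $\alpha/|\alpha|\in J$. We claim that each of them satisfies
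\begin{equation}\label{far}
\bigl|\log|\alpha|\bigr|\ \ge\ \frac1{4n\,12^k}.
\end{equation}
Otherwise, for $0\le j\le n$, we would have
$\bigl||\alpha|^j-1\bigr|\le2n\bigl|\log|\alpha|\bigr|<1/(2\cdot12^k)$. Then
\[
\bigl|G(\alpha/|\alpha|)\bigr|=\bigl|G(\alpha/|\alpha|)-G(\alpha)\bigr|\ \le\ \frac{\|G\|}{2\cdot12^k}\ \le\ \frac12,
\]
contrary to part (iii).

In particular, none of these zeros is on the unit circle, so
\[
Z(L)\ \ge\ \frac{\e n}{4\pi}\ =\ \frac{n}{12\pi k\,3^k}\ \ge\ \frac{\spn V_L}{40\,k\,3^k}.
\]
By \eqref{jensen} and \eqref{far},
\[
\log M(V_L)\ \ge\ \frac12\cdot\frac{\e n}{4\pi}\cdot\frac1{4n\,12^k}\ =\ \frac1{96\pi k\,36^k}\ >\ \frac1{302\,k\,36^k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $r$, $\eta$ and $\lambda$ as in Lemma \ref{moment}, and let $b\ge1$ be an integer. On $S^1$, define
\[
h(q)=\tfrac14\,|Q-1|\,(4-Q)=\tfrac14\,|q^2-q+1|\,|q+1|^2,
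\qquad C=\int_{S^1}h^{-\eta/2}.
\]
The constant $C$ is finite, because the zeros of $h$ have order at most two and $\eta\le1/4$.

\smallskip
\noindent\textbf{Step 1: A tangle with large multiplier.}
For $(q,x_1,\dots,x_{4b})\in(S^1)^{4b+1}$ with $q\ne1$, let
\[
\zeta=\prod_{i=1}^b w(q;x_{4i-3},x_{4i-2},x_{4i-1},x_{4i}).
\]
The set $\Omega$ where $q\ne1$ and $h|\zeta|^2>1$ is open. For fixed $q$, the factors of $\zeta$ depend on disjoint sets of variables. So by Markov's inequality and Lemma \ref{moment}, the complement of $\Omega$ has measure at most
\[
\int h^{-\eta/2}\,|\zeta|^{-\eta}\ \le\ C\lambda^b .
\]
Let $z(q)$ be obtained from $\zeta$ by setting $x_i=q^{m_i}$, where $m_i=m^i$. By Lemma \ref{weyl}, we can fix $m$, and finitely many disjoint open arcs $I_1,\dots,I_\nu\subset S^1\setminus\{1\}$ of total measure greater than $1-2C\lambda^b$, such that
\begin{equation}\label{big}
h(q)\,|z(q)|^2>1\qquad\text{on } I_1\cup\dots\cup I_\nu .
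\end{equation}
We take $b$ large enough that $2C\lambda^b<1$, so that $z\ne0$. By Proposition \ref{tangles} and \eqref{w}, $z$ is the multiplier of the tangle
\[
T=\prod_{i=1}^b F_{m_{4i-1},m_{4i}}\Bigl(F_{m_{4i-3},m_{4i-2}}(1)^{\,r}\Bigr),
\]
which has $4(r+1)b$ twist sites. Its only possible poles are $q=0,1,\infty$.

\smallskip
\noindent\textbf{Step 2: The knots.}
For odd $N>0$, let $K_N$ be the diagram obtained by closing $T\,T^*R_N$ as one closes a braid. Then $\tau(K_N)\le8(r+1)b+2$. Let $g(q)=z(q)z(q^{-1})$, which equals $|z|^2$ on the unit circle. The closures of $p_1$ and $p_0$ have brackets $1/\delta$ and $(Q-1)/\delta$. So Proposition \ref{tangles} gives
\[
V_{K_N}(-q)\ \doteq\ f_N(q):=1+(Q-1)\,g(q)\,d(q^N).
\]
At $q=-1$ we have $Q=4$ and $d(q^N)=0$, so $|V_{K_N}(1)|=1$. A link with $\mu$ components has $|V(1)|=2^{\mu-1}$, so $K_N$ is a knot.

We can write $f_N=g_0+g_1\cdot(q^N+q^{-N})$, where $g_0$ and $g_1=(Q-1)g/Q\ne0$ are rational functions that do not depend on $N$. Comparing orders at $0$ and $\infty$, we get
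\begin{equation}\label{span}
\spn V_{K_N}=2N+O(1)\qquad\text{as } N\to\infty .
\end{equation}

\smallskip
\noindent\textbf{Step 3: Counting zeros.}
The function $f_N$ is real on the unit circle. At the $2N$--th roots of unity other than $1$,
\[
f_N(q)=
\begin{cases}
1+(Q-1)\,g & \text{if } q^N=1,\\[2pt]
1-(Q-1)\,g\,(4-Q)/Q & \text{if } q^N=-1 .
\end{cases}
\]
In both cases the second term has absolute value at least $hg$, which exceeds $1$ on each arc $I_i$ by \eqref{big}. Also $Q-1$ has constant sign on $I_i$, since $h$ does not vanish there. So $f_N$ changes sign between any two consecutive $2N$--th roots of unity in $I_i$. It therefore has at least $2N(1-2C\lambda^b)-2\nu$ zeros on the unit circle. By \eqref{span},
\[
Z(K_N)\ \le\ 3C\lambda^b\,\spn V_{K_N}\qquad\text{for all large odd } N .
\]

Given $k$, take $b=\lfloor(k-2)/(8r+8)\rfloor$, so that $\tau(K_N)\le k$. Fix $\gamma$ with $1<\gamma<\lambda^{-1/(8r+8)}$. Then $3C\lambda^b\le\gamma^{-k}$ for all large $k$.
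\end{proof}

\section{Cyclotomic Jones polynomials and volume}

\begin{proof}[Proof of Corollary \ref{alt}]
Take a reduced alternating diagram of $L$, and let $k$ be its twist number. Since $L$ is hyperbolic, the diagram is connected and prime. By the theorem of Kauffman, Murasugi and Thistlethwaite, $\spn V_L=c(L)$; see \cite[Chapter 5]{Lic}. So Theorem \ref{main} gives $c(L)<24000\,k^39^k<20^{k+4}$. The result follows from the bound $\Vol(S^3\setminus L)\ge v_3(k-2)/2$ of \cite[Theorem 1]{Lac}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vol}]
The closure of a $3$--braid $\beta$ has Jones polynomial $V\doteq t+t^{-1}+\tr\psi(\beta)$, where $\psi$ is the reduced Burau representation \cite{Bir,Jon}. In terms of $q=-t$,
\[
\psi(\sigma_1)=\begin{pmatrix}q&1\\0&1\end{pmatrix},\qquad
\psi(\sigma_2^{-1})=\begin{pmatrix}1&0\\1&q^{-1}\end{pmatrix},\qquad
\psi\bigl((\sigma_1\sigma_2)^3\bigr)=-q^3I .
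\]
Write $[n]=1+q+\dots+q^{n-1}$. For $a\ge1$,
\[
\tr\psi(\sigma_1^a\sigma_2^{-2})=q^a+(1+q^{-1})[a]+q^{-2}=(1+q^{-2})\,[a+1].
\]
Taking $a=6j+1$, we obtain
\[
V_{L_j}\ \doteq\ (q+q^{-1})\bigl(q^{-6j-1}[6j+2]-1\bigr)\ \doteq\ (1+q^2)\,[6j+1],
\]
which is the stated formula.

For the geometry we use the following case of \cite[Theorems 5.5 and 5.6]{FKP}. Let $\beta=(\sigma_1\sigma_2)^{3n}\sigma_1^{-a}\sigma_2^{b}$, with $n\in\Z$ and $a,b\ge1$. If $\beta$ is not conjugate to a braid of the form $\sigma_1^{a'}\sigma_2^{b'}$ with $a',b'\in\Z$, then its closure is hyperbolic, with volume less than $4v_8$.

Conjugation by the half twist exchanges $\sigma_1$ and $\sigma_2$, and $(\sigma_1\sigma_2)^3$ is central. So our braid is conjugate to $(\sigma_1\sigma_2)^{-6j}\sigma_1^{-2}\sigma_2^{6j+1}$, which has the required form. The closure of $\sigma_1^{a'}\sigma_2^{b'}$ has a diagram with twist number at most $3$, after adding curls to any crossingless components. By Theorem \ref{main}, $L_j$ has no such diagram when $j$ is large. Hence $L_j$ is hyperbolic with volume less than $4v_8$.
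\end{proof}

\end{document}
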